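# The overhead of randomized work stealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to first order, the time lost when $W$ unit tasks are shared among $m$ processors by randomized work stealing. If $m,W\to\infty$ with $\log m/\log W\to\mu$ and $\log W=o(m)$, the running time is $W/m+(c(\mu)+o(1))\log_2W$ for an explicit function $c$, with $c(0)\approx2.678$ and $c(\mu)\approx3.235$ for $\mu\ge1$. The constant was previously known only to lie between $1$ and $3.24$. We also find the optimal constant, about $3.812$, in the bound $W/m+O(D)$ for task graphs of depth $D$; the best earlier value was $5.5$.

## 1. Introduction

In randomized work stealing, each of $m$ processors keeps its own queue of tasks. A processor works through its queue until the queue is empty. It then becomes a *thief*: it picks another processor at random, the *victim*, and tries to take some of its work. There is no central scheduler, and the price is that processors may be idle while tasks are waiting elsewhere.

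More precisely, we use the model of Tchiboukdjian, Gast and Trystram [19]. The *load* of a processor is the number of tasks in its queue. At time $0$ one processor has load $W$ and the others are idle. In each step $t=0,1,\ldots$, every busy processor executes one task, and every idle processor sends a request to one of the other $m-1$ processors, chosen uniformly and independently. If a processor with load $w\ge1$ receives at least one request, it keeps $\lceil (w-1)/2\rceil$ of its remaining tasks and gives $\lfloor (w-1)/2\rfloor$ to one of the thieves. All other requests fail. Let $C_{\max}$ be the first time at which all queues are empty. The *overhead* is
$$\Delta=C_{\max}-W/m,$$
so that $m\Delta$ is the total number of requests.

Schemes of this kind have been analyzed since the 1990s [6, 14, 18]. Blumofe and Leiserson [6] proved that a computation with $W$ tasks and depth $D$ is completed in expected time $W/m+O(D)$. Arora, Blumofe and Plaxton [2] gave a potential function proof with constant $32$, and this was lowered to $5.5$ in [19]. For the model above, it is shown in [19] that $\mathbb E\Delta\le3.24\log_2W+O(1)$, and that the coefficient cannot be less than $1$. The simulations in [19] suggest a value below $3.24$. As noted there and in [12], the upper bound assumes the worst possible number of idle processors at every step, whereas in simulations this number is often small.

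We are not aware of any earlier work that identifies the true constant in either setting. Our main result does so for independent tasks. Let
$$\psi_0(\theta)=2^{1-\theta}-1,\qquad \psi_1(\theta)=\log\big(e^{-1}+(1-e^{-1})2^{1-\theta}\big).$$
For $i\in\{0,1\}$, let $v_i$ be the maximum of $-\psi_i(\theta)/\theta$ over $\theta>0$, let $\theta_i$ be the maximizer, and put $c_i=(\log2)/v_i$. Numerically, $\theta_0\approx2.42$, $\theta_1\approx2.94$, $c_0\approx2.678$ and $c_1\approx3.235$. For $0<\mu<1$ define
$$\sigma_1=\max_{0\le\theta\le\mu}\frac{\mu-\theta}{\psi_1(\theta)},\qquad
\sigma_2=\min_{\theta>1}\frac{\theta-\mu+\sigma_1\psi_1(\theta)}{-\psi_0(\theta)},$$
$$\sigma_3=\frac1{v_1}\min_{\theta>0}\Big(1+\frac{\sigma_1\psi_1(\theta)+\sigma_2\psi_0(\theta)}{\theta}\Big),$$
and $c(\mu)=(\sigma_1+\sigma_2+\sigma_3)\log2$. Set $c(0)=c_0$, and $c(\mu)=c_1$ for $1\le\mu\le\infty$.

**Theorem 1.1.** *Suppose that $m,W\to\infty$ with $\log W=o(m)$ and $\log m/\log W\to\mu\in[0,\infty]$. Then*
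$$\frac{\Delta}{\log_2W}\to c(\mu)$$
*in probability and in mean.*

**Remark 1.** For $0<\mu<1$ we have $c_0<c(\mu)<c_1$; see Section 6. For instance, $W=m^2$ gives $c(1/2)\approx2.93$. Thus the bound of [19] is asymptotically exact precisely when $W\le m^{1+o(1)}$. The number $1/c_0=0.3733\ldots$ is Devroye's constant for the saturation level of a random binary search tree [8].

**Remark 2.** The hypothesis $\log W=o(m)$ is needed only for union bounds, and we do not treat fixed $m$. When $m=2$, one steal balances the loads and $\Delta$ is bounded.

Our second result concerns the scheduler of [2], in the synchronous form used in [19]. A *task graph* is a directed acyclic graph on $W$ unit tasks with one source and out-degrees at most two. Its depth $D$ is the number of tasks on a longest path. Each processor keeps its ready tasks in a deque, and initially one deque holds the source. In each step, a busy processor executes its bottom task and pushes at the bottom the tasks that this makes ready. (A task made ready by several processors at once goes to any one of them.) Idle processors send requests as before. If a deque holding at least two tasks receives a request, then its top task goes to one of the thieves. Put
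$$\varphi(\lambda)=\frac{(1-e^{-1})(1+e^\lambda)}{e^{-\lambda}-e^{-1}},\qquad c_*=\min_{0<\lambda<1}\frac{\log\varphi(\lambda)}{\lambda}\approx3.812 .$$

**Theorem 1.2.** *For every $m\ge2$ and every task graph,*
$$\mathbb E\,C_{\max}\le W/m+c_*D .$$
*For every $\varepsilon>0$ and all $m\ge m_0(\varepsilon)$, there are task graphs of arbitrarily large depth with $\mathbb E\,C_{\max}\ge W/m+(c_*-\varepsilon)D$.*

All these constants come from branching random walks. We return to independent tasks, and call the contents of a nonempty queue a *piece*. A piece that receives a request splits into two children of about half its size. When processors are very plentiful, the pieces evolve independently, and known results give a second term.

**Proposition 1.3.** *If $W\to\infty$ and $m\ge W^3$, then with probability tending to one,*
$$\Delta=c_1\log_2W-\frac{3}{2\theta_1v_1}\log\log W+O(\log\log\log W).$$

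The argument is brief and shows where $c_1$ comes from, so we give it here.

*Proof.* At most $W$ processors are ever busy. By Poisson approximation, in each step the numbers of requests they receive are within total variation distance $O(W^2/m)$ of independent Poisson variables of mean one. For $O(\log W)$ steps we may therefore assume that the lifetimes of the pieces are independent copies of a geometric variable $G\ge1$ with mean $1/(1-e^{-1})$, indexed by the binary tree.

Let $M_n$ be the largest sum of lifetimes along a path of $n$ vertices from the root. For $\lambda=-\psi_1(\theta)$ we have $2\mathbb Ee^{\lambda G}=2^\theta$. So the minimum of $\lambda^{-1}\log(2\mathbb Ee^{\lambda G})$ is $c_1$, attained at $\lambda=\theta_1v_1\approx0.63$. By the theorem of Addario-Berry and Reed [1], the sequence $M_n-c_1n+\frac3{2\lambda}\log n$ is tight.

Let $n=\lfloor\log_2W\rfloor+1$. Pieces of generation $n$ would be empty, so $C_{\max}\le M_n$. Now let $k=n-\lceil2\log_2\log n\rceil$. The expected number of paths of $k$ vertices with sum at least $c_1k-3\log k$ and some lifetime above $20\log k$ is $O(k^{1+3\lambda-20(1-\lambda)})=o(1)$. Hence, with probability tending to one, the path attaining $M_k$ has no such lifetime. It then ends in a piece of load at least $W2^{-k}-20\log k-1>0$, and so $C_{\max}\ge M_k$. ∎

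When $W$ is much larger than $m$, the pieces are far from independent. There can be at most $m$ of them, and a new one appears only when a processor has run out of work. This resembles the branching random walks with selection of [3, 7], except that here the system also chooses its own branching law. If time is measured in requests per processor, the sum of the $\theta$th powers of the loads has growth rate $\psi_1(\theta)$ while most processors are idle. The rate is $\psi_0(\theta)$ while few are idle, since requests then seldom collide. We show that the run has three phases, of lengths $\sigma_1\log W$, $\sigma_2\log W$ and $\sigma_3\log W$, governed by $\psi_1$, $\psi_0$ and $\psi_1$. The formula for $\sigma_3$ is of the kind familiar for walks in piecewise constant environments [11, 17].

The main difficulty is in the middle phase. A thief and its victim leave with the same load, so processors might keep finishing in large synchronized groups. We rule this out by a double counting argument, in the spirit of Erdős's proof of the Littlewood–Offord bound [10].

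The paper is organized as follows. Section 2 sets up notation, and Section 3 collects first moment bounds and a law of large numbers. Section 4, on synchronization, is the heart of the proof. Section 5 bounds from below the number of pieces of a given size, and Section 6 locates the three phases. The lower and upper bounds in Theorem 1.1 are proved in Sections 7 and 8, and Theorem 1.2 is proved in Section 9.

## 2. Notation

In Sections 2–8, $m$ and $W$ are as in Theorem 1.1 and are assumed large, and $\ell=\log W$. "With high probability" (w.h.p.) means with probability tending to one. For random quantities, $o(\cdot)$ refers to convergence in probability. Implied constants may depend on $\mu$ and on a fixed exponent $\theta$. We write $\mathcal F_t$ for the history up to time $t$, that is, before the requests of step $t$ are made.

Let $\rho_t$ be the proportion of idle processors at time $t$, with $\rho_t=1$ for $t\ge C_{\max}$. The *clock length* of an interval $I$ of steps is $s(I)=\sum_{t\in I}\rho_t$, and $s_t=s([0,t))$. Thus $\Delta=s_{C_{\max}}$. Let
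$$\tau_j=\min\{t:s_t\ge j\},\qquad b_j=\tau_{j+1}-\tau_j,$$
so that $j\le s_{\tau_j}<j+1$. We call $[\tau_j,\tau_{j+1})$ *block* $j$, and $b_j\ge1$ its *duration*.

Given $\mathcal F_t$, each piece splits in step $t$ with probability $q_t=1-(1-\frac1{m-1})^{m\rho_t}$. We have
$$q_t\ge1-e^{-\rho_t}\ge0.63\rho_t,\qquad q_t\le\min(1.01\rho_t,\,2/3).\tag{2.1}$$
Empty children are discarded.

To avoid rounding, we give each piece a *nominal load*. It starts at $W$. In each step a nominal load $x$ becomes $x-1$, or becomes $(x-1)/2$ for both children if the piece splits. By induction, true and nominal loads differ by at most $1$. In particular, a child of nominal load greater than $1$ is never discarded. If a line of descent enters an interval $I$ with nominal load $x$ and splits at the steps in $A\subseteq I$, it leaves with nominal load
$$x(A)=2^{-|A|}x-\sum_{u\in I}2^{-|A\cap[u,\infty)|}.\tag{2.2}$$

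The *weight* of $A\subseteq I$ is $\pi(A)=\prod_{u\in A}2q_u\prod_{u\in I\setminus A}(1-q_u)$. Define
$$\Psi_I(\theta)=\log\sum_{A\subseteq I}\pi(A)2^{-\theta|A|}=\sum_{u\in I}\log(1-q_u+q_u2^{1-\theta}),$$
$$H_I(\theta)=\Psi_I(\theta)-\theta\Psi_I'(\theta).$$
When $I=[0,t)$ we write $\Psi_t$ and $H_t$. Similarly, let $h_i(\theta)=\psi_i(\theta)-\theta\psi_i'(\theta)$. By convexity, $H_I$ is nonincreasing and $h_i$ is strictly decreasing on $[0,\infty)$. Also $h_i(\theta_i)=0$ and $\psi_i'(\theta_i)=-v_i$. Finally, put $\beta_0=1/c_0$.

## 3. Some basic estimates

**Lemma 3.1.** *Let $I$ be an interval of steps, and let $\theta\ge0$ lie in a fixed bounded set.*

*(a) Up to an error $O(s(I)/m)$, $\Psi_I(\theta)$ lies between $s(I)\psi_0(\theta)$ and $s(I)\psi_1(\theta)$. If $\theta\ge1$, then $\Psi_I(\theta)\le s(I)\psi_1(\theta)$.*

*(b) For $i\in\{0,1\}$,*
$$\Psi_I(\theta)=s(I)\psi_i(\theta)+O\Big(\sum_{u\in I}\rho_u|\rho_u-i|+\frac{s(I)}m\Big),$$
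*and the same holds for the derivatives in $\theta$.*

*(c) If $\theta\le\theta_0$, then $H_I(\theta)\ge0$. Moreover, $h_1(\theta_0)>0$, so $\theta_0<\theta_1$.*

*Proof.* Let $z=2^{1-\theta}$ and $\psi_\rho(\theta)=\rho^{-1}\log(z+(1-z)e^{-\rho})$. This function is smooth in $(\rho,\theta)$, and it agrees with $\psi_0$ and $\psi_1$ at $\rho=0$ and $\rho=1$. Step $u$ contributes $\rho_u\psi_{\rho_u}(\theta)+O(\rho_u/m)$ to $\Psi_I(\theta)$, and likewise for the derivative. This gives (b).

The logarithm vanishes at $\rho=0$. It is convex in $\rho$ if $\theta\ge1$ and concave if $\theta\le1$, so $\psi_\rho(\theta)$ is increasing in $\rho$ in the first case and decreasing in the second. Together with (2.1), this gives (a).

For (c) it suffices to take $\theta=\theta_0$. The equation $h_0(\theta_0)=0$ says that $\theta_0z\log2=1-z$. Hence step $u$ contributes $\log(1-y)+y/(1-y)$ to $H_I(\theta_0)$, where $y=q_u(1-z)$. This is positive for $0<y<1$. Replacing $q_u$ by $1-e^{-1}$ gives $h_1(\theta_0)>0$. ∎

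Let $\Phi_t(\theta)$ be the sum of the $\theta$th powers of the true loads of the pieces at time $t$. This potential was used in [19], and part (b) below is essentially the upper bound proved there. Note that the number of busy processors is at most $\Phi_t(\theta)$.

**Lemma 3.2.** *(a) For fixed $\theta\ge0$, w.h.p. $\Phi_t(\theta)\le\ell\,W^\theta e^{\Psi_t(\theta)}$ for all $t$.*

*(b) If $\tau$ is a stopping time, $1\le\theta\le\theta_1$ and $u\ge0$, then on the event $\{\tau<C_{\max}\}$,*
$$\mathbb P\Big\{\Delta-s_\tau\ge1+\frac{\log\Phi_\tau(\theta)}{\theta v_1}+u\;\Big|\;\mathcal F_\tau\Big\}\le e^{-\theta_1v_1u}.$$

*Proof.* A child has at most half the load of its parent, so $\Phi_t(\theta)e^{-\Psi_t(\theta)}$ is a nonnegative supermartingale. The maximal inequality gives (a). By Lemma 3.1(a), $\Phi_t(\theta_1)e^{\theta_1v_1s_t}$ is also a supermartingale. At time $C_{\max}-1$ it is at least $e^{\theta_1v_1(\Delta-1)}$. Since $\Phi_\tau(\theta_1)\le\Phi_\tau(\theta)^{\theta_1/\theta}$, the maximal inequality gives (b). ∎

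**Lemma 3.3.** *(a) If $x$ is a positive integer and $b_j>2x$, then at some time in block $j$ more than $m/2$ processors have load at least $x$.*

*(b) For fixed $\theta>0$, w.h.p., for all $j$,*
$$\log b_j\le\max\Big(0,\ \ell+\frac{\Psi_{\tau_j}(\theta)-\log m}{\theta}\Big)+O(\log\ell).$$

*Proof.* A processor with load less than $x$ sends a request within $x$ steps. If at least half of the processors have such a load at each of the times $\tau_j$ and $\tau_j+x$, then $s_{\tau_j+2x}\ge j+1$. This proves (a). In the situation of (a) we have $\Phi_t(\theta)\ge x^\theta m/2$ for some $t$ in block $j$, so (b) follows from Lemma 3.2(a). ∎

**Lemma 3.4.** *(a) Let $S\ge1$, $s(I)\le S+1$ and $0\le\theta\le5$, and put $\kappa_I(\theta)=-\Psi_I'(\theta)/\log2$. The sets $A\subseteq I$ with $|A|\le\kappa_I(\theta)+O(\sqrt S)$ have total weight at least $\exp(H_I(\theta)-O(\sqrt S))$.*

*(b) Let $T\ge3$ and $T\le s(I)\le T+2$. The sets $A\subseteq I$ with $|A|<T/20$ or $|A|>10T$ have total weight at most $2e^{-T/5}$.*

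*Proof.* Under the probability measure $\pi(A)2^{-\theta|A|}e^{-\Psi_I(\theta)}$, the size $|A|$ is a sum of independent indicators with mean $\kappa_I(\theta)=O(S)$. Chebyshev's inequality gives (a). For (b), (2.1) gives $\sum_A\pi(A)4^{-|A|}\le e^{-0.3T}$ and $\sum_A\pi(A)2^{|A|}\le e^{6T}$, and we apply Markov's inequality. ∎

The weights depend on the evolution of the system, so they are not expected numbers of descendants. The next lemma shows that they nevertheless count descendants correctly. Its proof is the usual martingale and Gronwall argument [16].

Let $\tau$ be a stopping time and let $\mathcal S$ be an $\mathcal F_\tau$-measurable set of pieces present at time $\tau$, with nominal loads $x_p$, $p\in\mathcal S$. For $t\ge\tau$, let $N_t(x)$ be the number of their descendants at time $t$ with nominal load greater than $x$, and let
$$\overline N_t(x)=\sum_{p\in\mathcal S}\ \sum_{A\subseteq[\tau,t)}\pi(A)\mathbf 1\{x_p(A)>x\}.$$
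Clearly
$$\overline N_{t+1}(x)=(1-q_t)\overline N_t(x+1)+2q_t\overline N_t(2x+1).\tag{3.1}$$

**Lemma 3.5.** *For $T\ge1$ and $0<\varepsilon\le1$ there is $c>0$ with the following property. If $n\ge|\mathcal S|$ is $\mathcal F_\tau$-measurable, then with conditional probability at least $1-2We^{-cn}$,*
$$|N_t(x)-\overline N_t(x)|\le\varepsilon n$$
*for all integers $x\ge1$ and all $t\ge\tau$ with $s_t-s_\tau\le T$.*

*Proof.* For integers $y>t$, let $D_t(y)=N_t(y-t)-\overline N_t(y-t)$. Along a line of descent, the sum of the time and the nominal load does not increase while that load exceeds $1$. So $D_t(y)=0$ for $y\ge W$. By (3.1), for $y>t+1$,
$$D_{t+1}(y)=D_t(y)+q_t\big(2D_t(2y-t-1)-D_t(y)\big)+\xi_t(y).\tag{3.2}$$
Here $\xi_t(y)=\sum_pg_p(\chi_p-q_t)$, where the sum is over the pieces counted by $N_t(1)$, $\chi_p$ indicates that $p$ splits, and $g_p\in\{-1,0,1\}$ is $\mathcal F_t$-measurable.

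Given $\mathcal F_t$, the $\chi_p$ indicate nonempty bins in an experiment with independent balls, so they are negatively associated [9]. Separating the two signs of $g_p$ by the Cauchy–Schwarz inequality, we obtain
$$\mathbb E[e^{\lambda\xi_t(y)}\mid\mathcal F_t]\le\exp(2\lambda^2q_tN_t(1))\qquad(|\lambda|\le1/2).$$

Let $B=e^{2T}+1$, and stop at the first $t$ with $N_t(1)>Bn$ or $s_{t+1}-s_\tau>T$. The $q_u$ before this time sum to at most $2T$. Take $\lambda$ small and apply the maximal inequality for each $y\le W$. With the stated probability, all partial sums of the $\xi_u(y)$ up to the stopping time are at most $\varepsilon e^{-6T}n$ in absolute value. By (3.2) and Gronwall's inequality, $\max_y|D_t(y)|\le\varepsilon n$ up to and including that time. Since $\overline N_t(1)\le ne^{2T}$, the condition $N_t(1)>Bn$ is then never met. ∎

## 4. Synchronization

The purpose of this section is to show that, after a block of long duration, almost all requests are made while few processors are idle.

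**Proposition 4.1.** *Fix $\beta\in(\beta_0,1/2]$ and $\varepsilon>0$. There is a constant $L$ such that, w.h.p., whenever $L\le j<k\le10\ell$ and $b_j\ge L2^{\beta(k-j)}$,*
$$\Delta\ge k\qquad\text{and}\qquad\sum_{\tau_j\le t<\tau_k}\rho_t^2\le L+\varepsilon(k-j).$$

We first need to know that durations cannot shrink too quickly.

**Lemma 4.2.** *Fix $\beta\in(\beta_0,1/2]$. There are constants $K,L_0$ such that, w.h.p., whenever $L_0\le j\le10\ell$ and $b_j\ge L_0$, some $i\in(j,j+K]$ has $b_i\ge b_j2^{-\beta(i-j)}$.*

In both proofs we apply Lemma 3.5 at every time $\tau_j$ with $j\le10\ell$, taking $\mathcal S$ to be the set of all pieces and $n=m$. Since $\ell=o(m)$, its conclusions then hold simultaneously w.h.p., for any fixed clock length and accuracy. Here $N_t(x)$ counts all pieces with nominal load above $x$, so $N_t(x)\le m$.

Both proofs also compare a line of descent with the lines obtained by deleting one of its splits. As $\pi(A\cup\{a\})\le6q_a\pi(A)$ for $a\notin A$, every function $g\ge0$ satisfies
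$$\sum_{A\subseteq I}\pi(A)|A|\,g(A)\le6\sum_{A\subseteq I}\pi(A)\sum_{a\in I\setminus A}q_a\,g(A\cup\{a\}).\tag{4.1}$$
By (2.2), for $a\in I\setminus A$,
$$x(A)=2x(A\cup\{a\})+\Sigma_a(A),\qquad\Sigma_a(A)=\sum_{u\in I,\ u>a}2^{-|A\cap[u,\infty)|}.\tag{4.2}$$
Thus deleting a split at least doubles the final load. Furthermore, $\Sigma_a(A)$ is strictly decreasing in $a$, so the two final loads determine the time of the deleted split.

Given an integer $T\ge3$ and a time $t$ in block $j>T$, we call $I=[\tau_{j-T-1},t)$ the *window* of $t$. It satisfies $T<s(I)<T+2$. In what follows, $\overline N_t$ is computed from the start of this window.

*Proof of Lemma 4.2.* Fix $\beta_0<\beta''<\beta'<\beta$. We claim that if $S$ is a large integer and $S-1\le s(I)\le S+1$, then
$$\sum_{A\subseteq I,\ |A|\le\beta'S}\pi(A)\ge2.\tag{4.3}$$
By (2.1), $\kappa_I(1)\ge0.63(S-1)$ and $\kappa_I(5)\le0.2(S+1)$. So $\kappa_I(\theta)=\beta''S$ for some $\theta\in[1,5]$. Lemma 3.1(a) and the bound $\psi_0(\theta)\ge-\theta\beta_0\log2$ give $H_I(\theta)\ge(\beta''-\beta_0)S\log2-O(1+S/m)$. Now (4.3) follows from Lemma 3.4(a). Fix such an $S$, and an integer $d$ with
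$$2^{d-2}\ge1+2^{\beta'S}\sum_{i\ge0}2^{(\beta'-\beta)i}.$$

Write $b=b_j$. If $b$ is large, Lemma 3.3(a) gives a time $t$ in block $j$ with $N_t(\lceil b/4\rceil)>m/2$. Hence $\overline N_t(b/4)\ge m/3$. Apply (4.1) in the window of $t$ with $g(A)=\mathbf 1\{x_p(A)>y\}$, and sum over $p$. By (4.2) and Lemma 3.4(b),
$$\frac T{20}\big(\overline N_t(y)-2me^{-T/5}\big)\le12T\,\overline N_t(2y).$$
Iterating $d$ times, and taking $T$ large in terms of $d$, we find that
$$\overline N_t(2^{d-2}b)\ge240^{-d}m/4.\tag{4.4}$$

Choose an integer $r$ with $2^r240^{-d}>8$, let $K=rS$, and suppose that $b_{j+i}<b2^{-\beta i}$ for $1\le i\le K$. Cut $[t,\tau_{j+K})$ into $r$ intervals at the times $\tau_{j+S},\tau_{j+2S},\ldots$. By (4.3), the sets $A$ having at most $\beta'S$ elements in each interval have total weight at least $2^r$. For such a set and $x>2^{d-2}b$, (2.2) gives
$$2^{|A|}x(A)=x-\sum_u2^{|A\cap[t,u)|}\ge x-\sum_{0\le i<K}b2^{-\beta i}2^{\beta'(i+S)}\ge b.$$
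So $x(A)>1$ provided that $L_0>2^K$. Continuing $\overline N$ from $t$ to $\tau_{j+K}$ and using (4.4), we obtain $\overline N_{\tau_{j+K}}(1)>2m$. This contradicts Lemma 3.5, since there are at most $m$ pieces. ∎

*Proof of Proposition 4.1.* Let $K$ be as in Lemma 4.2. We choose $\eta$ small in terms of $\varepsilon$, then $T$ large, and finally $L$ large.

Repeated use of Lemma 4.2 gives indices $j=i_0<i_1<\cdots$, with gaps at most $K$, ending with the first one that is at least $k$. All the corresponding blocks have duration at least $L2^{-K}$; call them *long*. A block that begins at or after time $C_{\max}$ has duration $1$, so $\Delta\ge k$. An interval in $[\tau_j,\tau_k)$ with fewer than $L2^{-K}$ steps contains no long block, so its clock length is at most $K+2$.

Now let $\tau_{j+T+1}\le t<\tau_k$. We show that few pieces are small at time $t$. Apply (4.1) in the window of $t$ with
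$$g(A)=\mathbf 1\{|A|\le10T,\ 1<x_p(A)\le16\}.$$
Fix $A$, and consider the steps $a\notin A$ with $g(A\cup\{a\})=1$. If there are any, then $|A|\le10T$ and $x_p(A)>2$. By (4.2), their values $\Sigma_a(A)$ lie in an interval of length $30$. But $\Sigma_a(A)$ decreases by at least $2^{-10T}$ when $a$ increases by one. So these steps lie in an interval of at most $31\cdot2^{10T}<L2^{-K}$ steps, and their $q_a$ sum to at most $2(K+2)$.

Summing over $p$ and using Lemma 3.4(b), we get
$$\frac T{20}\big(\overline N_t(1)-\overline N_t(16)-2me^{-T/5}\big)\le12(K+2)\overline N_t(2)\le24(K+2)m.$$
For large $T$, Lemma 3.5 now yields
$$N_t(1)-N_t(16)\le\eta m.\tag{4.5}$$

A piece with nominal load at most $1$ has true load $1$ or $2$. Two steps earlier, its ancestor had true load in $[3,14]$, and hence nominal load in $(1,16]$. Each such ancestor has at most four descendants. Therefore, for $\tau_{j+T+1}+2\le t<\tau_k$, (4.5) shows that $N_t(3)\ge(1-\rho_t-5\eta)m$. By (3.1) and Lemma 3.5, $N_{t+1}(1)\ge(1+q_t)N_t(3)-\eta m$. It follows that
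$$1-\rho_{t+1}\ge(1+q_t)(1-\rho_t)-11\eta.$$
If $\rho_t\le1/2$, this gives $\rho_{t+1}\le\frac34\rho_t+11\eta\le1/2$.

Every long block contains a step with $\rho_t\le1/2$. Hence, unless $k-j\le T+K+4$, there is such a step $t_0$ in $[\tau_{j+T+3},\tau_{j+T+K+4})$. For $t_0\le t<\tau_k$ we then have $\rho_t\le(3/4)^{t-t_0}+44\eta$. In either case,
$$\sum_{\tau_j\le t<\tau_k}\rho_t^2\le T+K+10+44\eta(k-j+1),$$
which proves the proposition. ∎

## 5. Lines of descent

We next follow those lines of descent whose numbers of splits are typical for a given exponent $\theta$. The restriction to consecutive stretches of fixed length is a standard device for branching random walks [5]. Here it also ensures that the lines we count do not run out of work.

**Lemma 5.1.** *Fix $\theta\in[0,5]$ and $\delta>0$. Let $i\le10\ell$ and $n,x>0$ be deterministic, and put*
$$n_j=n\exp H_{[\tau_i,\tau_j)}(\theta),\qquad x_j=x\exp\Psi'_{[\tau_i,\tau_j)}(\theta).$$
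*With probability $1-o(1/\ell)$, uniformly in $i,n,x$, the following holds for every $k\in[i,10\ell]$. Suppose that at time $\tau_i$ at least $n$ pieces have nominal load above $x$, and that*
$$n_j\ge W^{2\delta},\qquad x_j\ge W^{2\delta}b_j\qquad(i\le j\le k).$$
*Then at time $\tau_k$ at least $n_kW^{-\delta}$ pieces have nominal load above $x_kW^{-\delta}$.*

*Proof.* Let $B$ be a large absolute constant, and let $S$ be a fixed integer so large that $B\sqrt S(1+10\ell/S)\le\delta\ell$. For $j=i+dS$, let $\mathcal S_d$ be the set of pieces at time $\tau_j$ with nominal load above $y_d=x_je^{-dB\sqrt S}$. We show by induction that $|\mathcal S_d|\ge n_je^{-dB\sqrt S}$ as long as $j\le k$. In particular, $|\mathcal S_d|\ge W^\delta$.

Let $I=[\tau_j,\tau_{\min(j+S,k)})$. The sequence $(x_j)$ is nonincreasing, so the hypothesis shows that $y_d\ge W^\delta$ and that $I$ has at most $Sy_dW^{-\delta}$ steps. If $p\in\mathcal S_d$ and $|A|\le\kappa_I(\theta)+O(\sqrt S)$, then (2.2) gives
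$$x_p(A)\ge2^{-|A|}y_d-Sy_dW^{-\delta}\ge y_d\exp\big(\Psi_I'(\theta)-O(\sqrt S)\big).$$
By Lemma 3.4(a), these sets have total weight at least $\exp(H_I(\theta)-O(\sqrt S))\ge e^{-O(S)}$.

Apply Lemma 3.5 to $\mathcal S_d$, with $n=|\mathcal S_d|$ and an accuracy depending on $S$. It shows that at least half of the corresponding number of descendants are present at the end of $I$. This gives the induction step, and for the last interval it gives the conclusion. There are $O(\ell)$ applications of Lemma 3.5. They do not depend on $k$, and each fails with probability at most $2We^{-cW^\delta}$. ∎

**Lemma 5.2.** *Suppose that $\mu>0$. Fix $0<\varepsilon<\min(\mu,1)/4$ and let $i=\lceil\varepsilon\ell\rceil$. W.h.p., at time $\tau_i$ at least $W^{\varepsilon/100}$ pieces have nominal load above $W^{1-2\varepsilon}$.*

*Proof.* During the first $2i$ steps there are at most $4^i\le m/2$ pieces. So $i\le\tau_i\le2i$ and $q_t\ge1/3$ in these steps, and all nominal loads are at least $W4^{-i}-2i>W^{1-2\varepsilon}$. In each step the conditional mean of the proportion of pieces that split is at least $1/3$. This proportion is therefore at least $1/6$ with conditional probability at least $1/5$. W.h.p. this happens in at least $i/10$ of the first $i$ steps, and $(7/6)^{i/10}\ge W^{\varepsilon/100}$. ∎

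**Lemma 5.3.** *Suppose that $\mu>0$. Fix $\theta\in(0,5]$ and $\delta>0$, and write $H_t=H_t(\theta)$ and $X_t=\ell+\Psi_t'(\theta)$. W.h.p. the following holds for every $k\in[\delta\ell,10\ell]$. If $X_{\tau_k}\ge\delta\ell$ and*
$$\min\Big(\delta\ell,\ \max_{i\le j}H_{\tau_i}\Big)\le H_{\tau_j}\le\log m-\delta\ell\qquad(j\le k),\tag{5.1}$$
*then at time $\tau_k$ at least $e^{H_{\tau_k}}W^{-\delta/2}$ pieces have nominal load above $e^{X_{\tau_k}}W^{-\delta/2}$.*

*Proof.* Take $\varepsilon$ small in terms of $\delta$ and $\mu$, and use the values $i$, $n=W^{\varepsilon/100}$ and $x=W^{1-2\varepsilon}$ from Lemma 5.2. Since $H_{\tau_i}=O(\varepsilon\ell)$, (5.1) gives $n_j\ge n$ for $i\le j\le k$. Also $x_j\ge e^{X_{\tau_j}}W^{-2\varepsilon}$. On the other hand,
$$\ell+\frac{\Psi_{\tau_j}(\theta)-\log m}\theta=X_{\tau_j}-\frac{\log m-H_{\tau_j}}\theta,$$
and $X_{\tau_j}\ge X_{\tau_k}\ge\delta\ell$. So Lemma 3.3(b) gives $\log b_j\le X_{\tau_j}-\delta\ell/5+O(\log\ell)$. Now apply Lemma 5.1 with $\varepsilon/200$ in place of $\delta$. ∎

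## 6. The three phases

Suppose first that $0<\mu<1$. We begin with some facts about the optimizers $\alpha_1,\alpha_2,\alpha_3$ in the definitions of $\sigma_1,\sigma_2,\sigma_3$.

The convex function $\theta+\sigma_1\psi_1(\theta)$ equals $1$ at $\theta=1$. Its minimum on $[0,1]$ is $\mu$, attained at $\alpha_1<1$. Hence it exceeds $1$ for $\theta>1$, so $\alpha_2$ exists and $\sigma_2>0$. Either $\alpha_1=0$ or the derivative vanishes at $\alpha_1$, and in both cases $\sigma_1h_1(\alpha_1)=\mu$. Therefore
$$\sigma_1h_1(\theta)<\mu\qquad(\theta\ge1).\tag{6.1}$$
By the definition of $\sigma_2$,
$$\theta+\sigma_1\psi_1(\theta)+\sigma_2\psi_0(\theta)\ge\mu\qquad(\theta>1),\tag{6.2}$$
with equality at $\alpha_2$. Finally, $\alpha_3$ is the unique zero of $\sigma_1h_1+\sigma_2h_0$, so $\theta_0<\alpha_3<\theta_1$, and
$$v_1\sigma_3=1+\sigma_1\psi_1'(\alpha_3)+\sigma_2\psi_0'(\alpha_3).\tag{6.3}$$
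By (6.2), $\sigma_3>0$.

Taking $\theta=\theta_1$ in the definition of $\sigma_3$, and using $\psi_0(\theta_1)<\psi_1(\theta_1)$, gives $c(\mu)<c_1$. In particular $\sigma_1+\sigma_2+\sigma_3<5$. The bounds $\psi_i(\theta)\ge-v_i\theta$ and $v_1<v_0$ give $c(\mu)>c_0$.

Let $J=\lceil(\sigma_1+\sigma_2)\ell\rceil$.

**Proposition 6.1.** *Let $0<\mu<1$. For each fixed $\delta>0$, w.h.p.:*

*(i) $\rho_t\ge1-\delta$ whenever $s_t\le(\sigma_1-\delta)\ell$;*

*(ii) the sum of $\rho_t^2$ over the steps with $\sigma_1\ell\le s_t<J$ is at most $\delta\ell$;*

*(iii) $\rho_t\ge1-\delta$ whenever $s_t\ge J+\delta\ell$, and $b_j\le W^\delta$ for all $j\ge J$.*

*Proof.* Since $\alpha_1<1$, each step contributes at most $\psi_1(\alpha_1)+O(1/m)$ to $\Psi_t(\alpha_1)$. By Lemma 3.2(a), for $t\le(\sigma_1-\delta/2)\ell$ the number of busy processors is at most $mW^{-\delta\psi_1(\alpha_1)/2+o(1)}$. This proves (i). By Lemma 3.1(b), it follows that
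$$\Psi_{\tau_j}(\theta)=j\psi_1(\theta)+o(\ell)\qquad(j\le\sigma_1\ell),\tag{6.4}$$
uniformly for bounded $\theta$, and similarly for the derivative.

For (ii), use (6.1) to fix $\mu'$ with $\sigma_1h_1(\theta_0)<\mu'<\mu$. Let $j^*$ be the least $j$ with $H_{\tau_j}(\theta_0)>\mu'\ell$. Call $j$ *admissible* if $j<j^*$ and $(\sigma_1+\delta)\ell\le j\le(\sigma_1+\sigma_2-\delta)\ell$. We show that each admissible block is soon followed by one of very long duration.

By (6.4) and Lemma 3.1(a), for admissible $j$ and $0\le\theta\le\theta_0$,
$$\theta\ell+\Psi_{\tau_j}(\theta)\ge\ell\big(\theta+\sigma_1\psi_1(\theta)\big)+(j-\sigma_1\ell)\min(\psi_0(\theta),\psi_1(\theta))-o(\ell).$$
The main term, divided by $\ell$, is at least $\mu+\delta\psi_1(\theta)$ if $\theta<1$. It equals $1$ if $\theta=1$, and by (6.2) it is at least $\mu+\delta|\psi_0(\theta)|$ if $\theta>1$. By compactness there is $\eta>0$, depending on $\delta$, such that w.h.p.
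$$\theta\ell+\Psi_{\tau_j}(\theta)\ge(\mu+8\eta)\ell\tag{6.5}$$
for all these $j$ and $\theta$.

Fix $\varepsilon>0$ much smaller than $\eta$, $\delta$, $\sigma_1$ and $\mu-\mu'$. The function $H_{\tau_j}(\theta)$ is at least $(\mu+8\eta)\ell$ at $\theta=0$, is at most $\mu'\ell$ at $\theta_0$, and has derivative $O(\ell)$. So some $\theta$ in a fixed finite subset of $(0,\theta_0]$ satisfies
$$(\mu-2\varepsilon)\ell\le H_{\tau_j}(\theta)\le(\mu-\varepsilon)\ell.$$
For this $\theta$, (6.5) gives $X_{\tau_j}\ge8\eta\ell/\theta_0\ge3\eta\ell$. By Lemma 3.1(c), $H_t(\theta)$ is nondecreasing in $t$. Hence Lemma 5.3, applied with $\varepsilon/2$, shows that at time $\tau_j$ at least $W^{\mu-3\varepsilon}$ pieces have nominal load above $W^{2\eta}$.

Let $k=j+\lceil10\varepsilon\ell\rceil$. We claim that $b_i\ge W^\eta$ for some $i\in[j,k]$. Suppose not, and apply Lemma 5.1 from block $j$ with exponent $1$ and with $\varepsilon$ in place of $\delta$. For $I=[\tau_j,\tau_k)$, (2.1) gives
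$$H_I(1)=-\Psi_I'(1)=\log2\sum_{u\in I}q_u\in[4.3\varepsilon\ell,\ 8\varepsilon\ell].$$
So the hypotheses of the lemma hold, and it produces at least $W^{\mu+0.3\varepsilon}>m$ pieces. This is impossible, and the claim follows.

By the claim and Proposition 4.1 with $\beta=1/2$, for every admissible $j$ the sum of $\rho_t^2$ over the blocks with indices in $[j+11\varepsilon\ell,\ j+\eta\ell-2]$ is at most $\delta\eta\ell$. We may cover all but $O(\delta\ell)$ of the indices between $\sigma_1\ell$ and $\min(j^*,J)$ by $O(1/\eta)$ such ranges. The sum of $\rho_t^2$ over all these blocks is therefore $O(\delta\ell)$.

By (6.4), Lemma 3.1(b) and $h_0(\theta_0)=0$, the value of $H(\theta_0)$ at the start of block $\min(j^*,J)$ is at most $(\sigma_1h_1(\theta_0)+O(\delta))\ell$. For small $\delta$ this is less than $\mu'\ell$. So $j^*>J$, and (ii) follows because $\delta$ is arbitrary.

From (i), (ii) and Lemma 3.1(b) we obtain
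$$\Psi_{\tau_j}(\theta)=\sigma_1\ell\,\psi_1(\theta)+(j-\sigma_1\ell)\psi_0(\theta)+o(\ell)\qquad(\sigma_1\ell\le j\le J),\tag{6.6}$$
and similarly for the derivative. Now use the case of equality in (6.2). By (6.6) and Lemma 3.1(a), for $t\ge\tau_J$,
$$\alpha_2\ell+\Psi_t(\alpha_2)\le\log m+(s_t-J)\psi_1(\alpha_2)+o(\ell).$$
Since $\psi_1(\alpha_2)<0$, Lemmas 3.2(a) and 3.3(b) give (iii). ∎

In each of the two remaining cases, one kind of phase takes up almost the whole clock.

**Lemma 6.2.** *If $\mu\ge1$, then $\Psi_{\tau_j}(\theta)=j\psi_1(\theta)+o(\ell)$ for fixed $\theta$, and similarly for the derivative. Also $\log b_j=o(\ell)$. Both estimates are uniform in $j\le10\ell$.*

*Proof.* Let $\sigma=1/|\psi_1'(1)|$ and fix $\delta>0$. We have $\theta+(\sigma-\delta)\psi_1(\theta)<1$ for some $\theta<1$, and $\theta+(\sigma+\delta)\psi_1(\theta)<1$ for some $\theta>1$. As in the proofs of (i) and (iii) above, it follows that $o(m)$ processors are busy whenever $|s_t-\sigma\ell|\ge2\delta\ell$. Now apply Lemma 3.1(b), and Lemma 3.3(b) with $\theta=1$. ∎

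**Lemma 6.3.** *Suppose that $\mu=0$. Fix $\beta\in(\beta_0,1/2]$, and let $k=\lfloor\beta^{-1}\log_2(W/m^3)\rfloor$. Then w.h.p. $\Delta\ge k$, and $\sum_{t<\tau_k}\rho_t^2=o(\ell)$.*

*Proof.* Let $i=\lceil10\log m\rceil$. By Lemma 3.2(a) and (2.1), w.h.p. $\Phi_{\tau_i}(2)\le\ell W^2m^{-3}$. By the Cauchy–Schwarz inequality, at most $W/2$ tasks then remain at time $\tau_i$. Hence $\tau_i\ge W/(2m)$, and $b_j\ge W/m^2$ for some $j<i$.

Fix $\varepsilon>0$ and let $L$ be as in Proposition 4.1. There are at most $2^t$ pieces at time $t$, so the first $L$ blocks have duration at most $2$. Thus $j\ge L$. Since $b_j\ge L2^{\beta k}$ and $j=o(\ell)$, the lemma follows from Proposition 4.1. ∎

## 7. The lower bound in Theorem 1.1

If $\mu=0$, we let $\beta\downarrow\beta_0=1/c_0$ in Lemma 6.3. So assume that $\mu>0$.

We first record how the run ends. Suppose that, for some fixed $\eta,\xi>0$, w.h.p. at least $W^\eta$ pieces have nominal load above $W^\xi$ at time $\tau_i$. Assume that $\xi\le1$ and $i\le5\ell$, and that either $\mu\ge1$ or $i=J$. By Lemma 6.2 or Proposition 6.1(iii), for $i\le j\le10\ell$,
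$$H_{[\tau_i,\tau_j)}(\theta_1)=o(\ell),\qquad\Psi'_{[\tau_i,\tau_j)}(\theta_1)=-v_1(j-i)+o(\ell),\qquad\log b_j=o(\ell).$$
For small fixed $\delta$, Lemma 5.1 therefore applies with $k=i+\lfloor(\xi-3\delta)\ell/v_1\rfloor$. It shows that some piece is present at time $\tau_k$. Hence
$$\Delta\ge i+\xi\ell/v_1-o(\ell).\tag{7.1}$$

If $\mu\ge1$, Lemma 5.2 allows us to take $\xi=1-2\varepsilon$ with $\varepsilon$ arbitrarily small. Then (7.1) gives $\Delta\ge(c_1-o(1))\log_2W$.

Now let $0<\mu<1$, and fix $\theta\in(\theta_0,\alpha_3)$. By (6.4) and (6.6), $H_{\tau_j}(\theta)/\ell$ is within $o(1)$ of a piecewise linear function of $j/\ell$. This function rises from $0$ to $\sigma_1h_1(\theta)$, which is less than $\mu$ by (6.1). It then falls to $\sigma_1h_1(\theta)+\sigma_2h_0(\theta)$, which is positive because $\theta<\alpha_3$. Moreover, since $h_1(\theta)>0$, Proposition 6.1(i) shows that w.h.p. $H_t(\theta)$ is increasing while $s_t\le\sigma_1\ell/2$. Thus (5.1) holds with $k=J$ for all small $\delta$.

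By (6.3) and (6.6), the limit of $X_{\tau_J}/\ell$ tends to $v_1\sigma_3$ as $\theta\uparrow\alpha_3$. So Lemma 5.3 allows us to take $i=J$ and any $\xi<v_1\sigma_3$ in (7.1). We conclude that
$$\Delta\ge(\sigma_1+\sigma_2+\sigma_3-o(1))\ell=(c(\mu)-o(1))\log_2W.$$

## 8. The upper bound in Theorem 1.1

Lemma 3.2(b) with $\tau=0$ gives
$$\mathbb P\{\Delta\ge1+c_1\log_2W+u\}\le e^{-\theta_1v_1u}.$$
This is the required bound when $\mu\ge1$. It also shows that $\Delta/\ell$ is uniformly integrable, so convergence in mean follows from convergence in probability.

If $0<\mu<1$, then Lemma 3.2(a) and (6.6) give
$$\log\Phi_{\tau_J}(\alpha_3)\le\ell\big(\alpha_3+\sigma_1\psi_1(\alpha_3)+\sigma_2\psi_0(\alpha_3)\big)+o(\ell)=\alpha_3v_1\sigma_3\ell+o(\ell).$$
Since $1<\alpha_3<\theta_1$, Lemma 3.2(b) with $\tau=\tau_J$ yields $\Delta\le J+\sigma_3\ell+o(\ell)$, as required.

If $\mu=0$, let $\beta$ and $k$ be as in Lemma 6.3. By that lemma and Lemmas 3.1(b) and 3.2(a),
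$$\log\Phi_{\tau_k}(\theta_0)\le\theta_0\ell+k\psi_0(\theta_0)+o(\ell)=\theta_0(1-\beta_0/\beta)\ell+o(\ell).$$
Lemma 3.2(b) gives
$$\Delta\le\frac{\log_2W}\beta+\Big(1-\frac{\beta_0}\beta\Big)\frac\ell{v_1}+o(\ell).$$
Letting $\beta\downarrow\beta_0$ completes the proof of Theorem 1.1. ∎

## 9. Proof of Theorem 1.2

We define $\rho_t$, $s_t$, $q_t$ and $\Delta=s_{C_{\max}}$ as before. The bound $q_t\ge1-e^{-\rho_t}$ holds for all $m\ge2$.

Give the source *height* $D$. When a processor pushes a task, give it height one less than that of the task just executed. All heights are positive. Read from top to bottom, the heights in a deque are strictly decreasing, except that the last two may be equal. This is the structural lemma of [2], and it is immediate by induction.

Let $\lambda$ attain the minimum defining $c_*$, and put $z=\varphi(\lambda)$ and $y=(1+e^\lambda)/z$. Then $e^{-1}+(1-e^{-1})y=e^{-\lambda}$, so $y<1$ and $e^\lambda<z$. To a deque whose top task has height $h$, assign the potential $z^h$ if it holds at least two tasks, and $e^\lambda z^{h-1}$ if it holds one. Let $\Phi_t$ be the total potential at time $t$.

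A deque holding one task has potential at most $z^{h-1}$ after the step, so its potential is multiplied by at most $e^{-\lambda}\le e^{-\lambda\rho_t}$. Now consider a deque holding at least two tasks. If it receives no request, its potential does not increase. Otherwise the thief acquires potential $e^\lambda z^{h-1}$. The victim is left with tasks of height at most $h-1$, since a second task of height $h$ would be at the bottom and would have been executed. So the potential is multiplied, in conditional expectation, by at most
$$1-q_t+q_ty\le y+(1-y)e^{-\rho_t}\le e^{-\lambda\rho_t}.$$
The last inequality holds because $\log(y+(1-y)e^{-\rho})$ is convex in $\rho$ and equals $-\lambda\rho$ at $\rho=0$ and $\rho=1$.

Thus $\Phi_te^{\lambda s_t}$ is a supermartingale, with initial value $e^\lambda z^{D-1}$. The time $C_{\max}-1$ is a stopping time, being the first time at which every unexecuted task is at the bottom of a deque. At that time $\Phi_t\ge e^\lambda$ and $s_t\ge\Delta-1$. Hence $\mathbb Ee^{\lambda(\Delta-1)}\le z^{D-1}$, and Jensen's inequality gives
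$$\mathbb E\Delta\le1+c_*(D-1)\le c_*D.$$

For the second assertion, first take the complete binary out-tree with $k$ levels, and let $m\to\infty$ with $k$ fixed. In the limit, each busy processor receives a request in each step independently with probability $1-e^{-1}$. Since $C_{\max}\le2^k$, the expectation $\mathbb E\Delta$ converges to the expected running time of this limiting process.

Call a task *exposed* if it is at the top of a deque holding at least two tasks, and let $g=\lceil\sqrt k\rceil$. Suppose that a task of height $h\ge g$ is pushed above its sibling. While it stays in the deque, nothing below it can be stolen. So its owner can reach it only after executing all $2^h-1$ tasks in the subtree of the sibling. Before time $2^g$, therefore, such a task leaves the deque only by theft.

It follows that, up to time $2^g$, a task of height $h>g$ first exposed at time $t$ is stolen in step $t+G-1$, where $G$ is geometric as in Proposition 1.3. The victim then exposes a task of height $h-1$ at time $t+G$, and the thief exposes one at time $t+G+1$. The variables $G$ for different tasks are independent. So the exposure times form a branching random walk with displacements $(G,G+1)$. If $M_n$ is its maximum in generation $n$, then
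$$C_{\max}\ge\min(M_{k-1-g},\ 2^g-1).$$

By the Hammersley–Kingman–Biggins theorem [4, 13, 15], almost surely
$$\frac{M_n}n\to\inf_{\lambda>0}\frac1\lambda\log\mathbb E\big[e^{\lambda G}+e^{\lambda(G+1)}\big]=\min_{0<\lambda<1}\frac{\log\varphi(\lambda)}\lambda=c_*.$$
By Fatou's lemma we may fix $k$ such that $\mathbb E\Delta\ge(c_*-\varepsilon)k$ for all large $m$.

Finally, take $N$ copies of this tree, and make all the leaves of each copy predecessors of the root of the next. The resulting task graph has depth $Nk$. When a root becomes ready it is the only task in any deque, so the overhead is the sum of $N$ variables distributed as the overhead of one tree. Its mean is at least $(c_*-\varepsilon)Nk$, and the theorem is proved. ∎
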